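\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
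\DeclareMathOperator{\Out}{Out}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\title[Moduli of surface singularities and their links]{The moduli space of a surface singularity\\ is the classifying space of its link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a germ of normal complex surface, possibly smooth, and let $C$ be a reduced curve on it, possibly empty. The link of $(X,C)$ is known to carry the same information as its resolution graph. We prove that this remains true with parameters. Over any manifold, equisingular families of germs are classified up to concordance by their bundles of links, and all bundles occur, subject to a sign condition which accounts for complex conjugation. Thus the moduli space of germs with a given graph is a classifying space for the diffeomorphisms of the link. The statement fails exactly when $C$ is empty and $X$ is smooth or a Du Val singularity. For plane curves, we deduce that the space of all oriented links of $\bS^3$ isotopic to a given algebraic link is weakly homotopy equivalent to a bundle over $\bS^2$, whose fibre is the variety of positions of a truncated Eggers-Wall tree in the valuative tree. We also prove a Nielsen realization theorem for surface singularities.
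\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In his 1981 paper on the plumbing calculus \cite{N81}, Neumann proved that the oriented link of a normal complex surface singularity determines the dual graph of its minimal good resolution. For a curve on a smooth surface the analogous fact is classical, and the common invariant may be written in several ways. Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu \cite{GGP19} related three of them. They embedded the Eggers-Wall tree of the curve into the valuative tree of Favre and Jonsson \cite{FJ04}, and they converted it into the splice diagram of Eisenbud and Neumann \cite{EN85}.

\medskip

These results compare one germ with one link. But the germs with a given graph have moduli, and the link has a group of diffeomorphisms, often with infinitely many components. Our aim is to show that \emph{these two sources of variation coincide up to homotopy}. The model is Teichm\"uller theory in the form given by Earle and Eells \cite{EE69}: up to deformation, a family of Riemann surfaces is the same thing as a bundle of oriented surfaces.

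\medskip

Let $X$ be a normal surface germ, $C$ a reduced curve on it and $(M,K)$ the link of $(X,C)$. An \emph{equisingular family} over a smooth manifold $B$ is a smooth family of resolutions with constant graph (see Definition \ref{def:family}). Its links form a bundle over $B$. The structure group of this bundle is a subgroup $\Diff^c(M,K)$ of index at most two in the group of orientation-preserving diffeomorphisms. When $K\neq\emptyset$, it consists of those which also preserve the orientation of $K$. We prove that \emph{every bundle with this structure group comes from an equisingular family, unique up to concordance} (see Theorem \ref{main}). This is the meaning of the title. No hypothesis is made on the genera or on the cycles of the graph.

There is one exception, namely $C=\emptyset$ and $X=\C^2/F$ with $F\subset SU(2)$. It is caused by the sphere of $F$-invariant complex structures of $\R^4$. So the theorem also characterizes the Du Val singularities.

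\medskip

For plane curves the result may be made explicit. Cut the Eggers-Wall tree of $C$ at the points where the branches leave the exceptional divisor. Its possible positions in the valuative tree form a smooth variety $\cZ$, on which $U(2)$ acts. We show that the space of \emph{all} oriented links of $\bS^3$ isotopic to the link of $C$ is weakly homotopy equivalent to $SO(4)\times_{U(2)}\cZ$ (see Theorem \ref{plane}). In other words, any family of such links may be deformed into a family of links of complex curves, provided that the linear complex structure of $\R^4$ is allowed to vary.

\medskip

We also obtain an analog of Kerckhoff's solution \cite{K83} of the Nielsen problem. If the exterior of $K$ is not Seifert fibred, then every finite subgroup of $\pi_0\Diff^c(M,K)$ is realized by holomorphic automorphisms of some germ with link $(M,K)$ (see Theorem \ref{nielsen}).

\medskip

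The proof compares both sides with the group $G$ of automorphisms of a plumbing. On the analytic side, we deform a neighbourhood of each exceptional component separately to its normal bundle, and we glue the deformations together. On the topological side, we prove that $G\to\Diff^c(M,K)$ is a weak homotopy equivalence. This relies on the known descriptions of the diffeomorphism groups of $3$-manifolds, recalled in Theorem \ref{facts}. Remark \ref{history} discusses the closest earlier results.

\medskip

Section \ref{sec:fam} contains the definitions and the main statement. Section \ref{sec:plumb} is devoted to the analytic half of the proof. In Section \ref{sec:chains} we simplify the group $G$ along the chains of the graph. The topological half occupies Section \ref{sec:nodes} in the general case and Section \ref{sec:special} in the remaining ones. Sections \ref{sec:plane} and \ref{sec:nielsen} deal with plane curves and with finite groups.

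\section{Equisingular families and their links}\label{sec:fam}

This section introduces equisingular families (Definition \ref{def:family}) and their bundles of links. We then state the main theorem and compare it with earlier work.

\medskip

A {\bf germ} is a pair $(X,C)$, where $X$ is a germ of normal complex surface at a point $O$, possibly smooth, and $C\subset X$ is a germ of reduced curve, possibly empty. We call it {\bf Du Val} if $C=\emptyset$ and $X\simeq\C^2/F$ for a finite, possibly trivial, subgroup $F$ of $SU(2)$.

The {\bf resolution} of $(X,C)$ is the minimal one among the resolutions $(Y,E)\to(X,O)$ such that $E$ is a curve and its union $D$ with the strict transform $\tilde C$ has normal crossings and smooth components. The {\bf graph} $\Gamma$ has a vertex $v$ for each component $E_v$ of $E$, weighted by its genus $g_v$ and its self-intersection $-b_v$. It has an edge for each double point of $E$ and an arrow for each point of $E\cap\tilde C$. The singular points of $D$ lying on $E_v$ are its {\bf special points}. The elements of $\Aut\Gamma$ are understood to act on the special points as well as on the vertices. The intersection form is negative definite, and minimality means that:
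\begin{equation}\label{minimal}
\parbox{0.8\textwidth}{\it a rational component with $b_v=1$ and at most two special points either is the whole of $E$, or meets another component twice.}
\end{equation}

The {\bf link} $(M,K)$ consists of a closed oriented $3$-manifold and an oriented link in it. We denote by $\Diff^+(M,K)$ the group of orientation-preserving diffeomorphisms of $M$ which preserve the set $K$.

\begin{definition}\label{def:family}
Let $B$ be a smooth manifold. A {\bf family of surfaces} is a submersion $\cY\to B$ endowed with an atlas of charts $(z,w,b)$ with values in $\C^2\times B$, whose transition maps are smooth, and holomorphic in $(z,w)$. An {\bf equisingular family} with graph $\Gamma$ is a family of surfaces together with closed subsets $\cE\subset\cD$ such that:
\begin{itemize}
\item around each point of $\cE$ there is a chart in which $(\cE,\cD)$ is given by the equations $(w,w)$, $(zw,zw)$ or $(w,zw)$;
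\item $\cE$ is proper over $B$, and each fibre has graph $\Gamma$.
\end{itemize}
Only the germ of $\cY$ along $\cE$ matters. {\bf Concordance} is the equivalence relation generated by identifying the restrictions to $B\times\{0\}$ and $B\times\{1\}$ of an equisingular family over $B\times\R$.
\end{definition}

By Grauert's contraction criterion, each fibre is the resolution of a germ. Note that the dependence on the parameter is smooth, and not holomorphic. We will use the Newlander-Nirenberg theorem with parameters \cite{NW63}: a smooth family of integrable almost complex structures has an atlas as above.

A {\bf rug function} is a function $\rho$ on a neighbourhood of $\cE$ which has the form $u|w|^{a}$ where $\cE=\{w=0\}$, and the form $u|z|^{a'}|w|^{a}$ where $\cE=\{zw=0\}$. Here $u>0$ is smooth and $a,a'>0$ are smooth functions on $B$. A partition of unity provides one whose exponents are all equal to $2$. Near $\cE$, the derivative of $\log\rho$ along the radial vector field of $w$ is positive. Hence, for a small enough positive function $\eta$ on $B$, the level $\{\rho=\eta\}$ and its intersection with $\cD$ form a smooth bundle over $B$, with fibre $(M,K)$. This is the {\bf link bundle}. Any two rug functions are joined by the path $\rho_0^{1-t}\rho_1^t$. So the link bundle depends, up to isomorphism, only on the concordance class.

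Complex conjugation preserves the orientation of $M$, but reverses the circles around the components of $D$. If the germ is not Du Val, this is detected by a continuous homomorphism
\[ \varepsilon:\Diff^+(M,K)\to\{\pm1\}, \]
constructed in Sections \ref{sec:nodes} and \ref{sec:special}. When $K\neq\emptyset$, each $f$ multiplies the orientations of all the components of $K$ by the same sign, which is $\varepsilon(f)$. When $K=\emptyset$, it records the action on the oriented fibres of the Seifert pieces of $M$, with suitable substitutes for cusps and quotient singularities. We set:
\[ \Diff^c(M,K):=\ker\varepsilon . \]
By Proposition \ref{analytic} and Theorem \ref{topological} below, link bundles come naturally with this structure group.

\begin{theorem}\label{main}
Let $(X,C)$ be a germ with graph $\Gamma$ and link $(M,K)$.
\begin{enumerate}
\item Assume that it is not Du Val. Then, for every manifold $B$, taking links is a bijection from the set of concordance classes of equisingular families over $B$ with graph $\Gamma$ onto the set of isomorphism classes of bundles over $B$ with fibre $(M,K)$ and structure group $\Diff^c(M,K)$.
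\item If it is Du Val, then infinitely many concordance classes of families over $\bS^2$ with graph $\Gamma$ have a trivial link bundle.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cormain}
Assume that the germ is not Du Val.
\begin{enumerate}
\item Every element of $\Diff^c(M,K)$ is, up to isotopy, the monodromy of a family over the circle. Such a family is concordant to a constant one if and only if its monodromy is isotopic to the identity.
\item If the exterior of $K$ is not Seifert fibred and $B$ is connected, then the concordance classes over $B$ correspond bijectively to the conjugacy classes of homomorphisms $\pi_1(B)\to\pi_0\Diff^c(M,K)$.
\end{enumerate}
\end{corollary}

Both statements are proved at the end of Section \ref{sec:special}.

\begin{example}
Let $X=\C^2$ and $C=\emptyset$. A complex vector bundle of rank two gives a family, by blowing up its zero section. The twistor bundle $\mathcal O(1)\oplus\mathcal O(1)$ over $\bP^1$ is non-trivial as a complex bundle, but trivial as a real one. This is the simplest instance of Theorem \ref{main} (2).
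\end{example}

\begin{remark}\label{history} $\,$
\begin{enumerate}
\item When $B$ is a point, the theorem says that any two resolutions with the same graph are connected by deformations. This goes back to Laufer \cite{L73}.
\item Popescu-Pampu \cite{PP07} refined Neumann's theorem by showing that, for $C=\emptyset$, the plumbing structure of $M$ is invariant up to isotopy under $\Diff^+(M)$. Our proof of surjectivity on components follows his idea of reading the chains of $\Gamma$ from cones in the homology of tori.
\item Mar\'{\i}n and Mattei \cite{MM11} proved that a homeomorphism between plane curve germs is homotopic to one which extends to their resolutions. They deduced a presentation of a subgroup of finite index of the mapping class group.
\item Hertling \cite{He11} asked which automorphisms of the Milnor lattice of a hypersurface singularity are monodromies of $\mu$-constant families. Corollary \ref{cormain} answers the analogous question about diffeomorphisms of links, in complex dimension two.
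\item Hatcher \cite{H99} and Budney \cite{Bu10} computed recursively the homotopy types of spaces of knots. Havens and Koytcheff \cite{HK21} extended this work to links. What Theorem \ref{plane} adds is the identification with a space of complex curves.
\end{enumerate}
\end{remark}

\section{Families and bundles of plumbings}\label{sec:plumb}

Here we define the group $G$ of automorphisms of a plumbing and we show that equisingular families, up to concordance, are principal $G$-bundles (Proposition \ref{analytic}).

\begin{definition}
A {\bf block} for the vertex $v$ consists of a closed oriented surface $\Sigma_v$ of genus $g_v$, a smooth Hermitian line bundle $N_v\to\Sigma_v$ of degree $-b_v$, and a {\bf chart} $(z,w)$ for each special point. A chart is an oriented embedding of the disc $\{|z|\leq1\}$ into $\Sigma_v$, with a unitary trivialization $w$ of $N_v$ over it. The discs are pairwise disjoint.

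An {\bf isomorphism} of blocks is a unitary bundle isomorphism which covers an orientation-preserving diffeomorphism, and which sends each chart to a chart by a map $(z,w)\mapsto(\lambda z,\mu w)$ with $|\lambda|=|\mu|=1$. The pairs $(\lambda,\mu)$ are its {\bf rotation parameters}.
\end{definition}

Two blocks with the same genus, degree and number of charts are isomorphic, with any prescribed bijection between the charts. The rotation parameters of an isomorphism may be changed at will, by an isotopy supported near the discs.

Fix a block for each vertex. Let $W$ be the union of the open disc bundles of radius $1/2$, glued at each edge along the bidiscs $\{|z|,|w|<1/2\}$ by the exchange of $z$ and $w$. It contains the union of the zero sections, and a disc $\{z=0\}$ for each arrow. Choose a smooth non-decreasing function $\varphi$ with $\varphi(s)=s$ for $s\leq1/4$ and $\varphi(s)=1$ for $s\geq1/2$. Let $\rho_W$ be equal to $\varphi(|z|^2)|w|^2$ in the charts of the edges, and to the square of the norm elsewhere. From now on, our model for $(M,K)$ is the level $\{\rho_W=1/100\}$.

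\begin{definition}
The {\bf plumbing group} $G$ is the group of automorphisms of the disjoint union of the blocks which induce an automorphism of $\Gamma$ and commute with the gluings.
\end{definition}

The group $G$ acts on $W$ and preserves $\rho_W$, so it acts on $(M,K)$. Both $G$ and $\Diff^+(M,K)$ are Fr\'echet Lie groups. For such groups, the smooth and the continuous classifications of principal bundles over manifolds agree \cite{MW09}.

\begin{proposition}\label{analytic}
There is a natural bijection between the concordance classes of equisingular families over $B$ with graph $\Gamma$ and the isomorphism classes of principal $G$-bundles $P\to B$. The link bundle of the family corresponding to $P$ is $P\times_G(M,K)$.
\end{proposition}

\begin{proof} $\,$

\step{From bundles to families.} Given $P$, consider the associated bundle of blocks. Choose a fibrewise conformal structure on the surfaces and a fibrewise $\bar\partial$-operator on the line bundles, both standard in the charts. They exist by partitions of unity on $B$. This turns $P\times_GW$ into an equisingular family $\cY(P)$. Any two choices are joined by a path, so the concordance class of $\cY(P)$ is well-defined. As $\rho_W$ is a rug function, the link bundle is $P\times_G(M,K)$.

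\step{From families to bundles.} Let $\cY$ be an equisingular family. The singular points of the fibres of $\cD$ form a finite covering of $B$. At such a point $p$, the tangent plane of the fibre is the sum of the tangent lines of the two branches of $\cD$. Choose a germ of biholomorphism $\chi_p$ from the fibre to this plane, tangent to the identity and sending the branches to their tangent lines. These conditions are stable under convex combinations. Therefore $\chi_p$ may be chosen smoothly in $p$.

Let $\Sigma\to B$ be the fibrewise normalization of $\cE$, and $N\to\Sigma$ its normal bundle. Choose Hermitian norms on the tangent lines above. Then $\chi_p$ gives coordinates $(z,w)$, up to rotations and exchange. On the branch $\{w=0\}$ of $\Sigma$ they induce the coordinate $z$ and the trivialization $dw$ of $N$. If the norms are large enough, the unit discs are embedded and disjoint. Extend $|dw|$ to a Hermitian metric on $N$. We get a locally trivial bundle of blocks with gluings, that is, a principal $G$-bundle $P(\cY)$.

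Any two sets of choices are joined by a path, and a bundle over $B\times\R$ is a pull-back from $B$. Hence $P(\cY)$ depends only on the concordance class of $\cY$. For $\cY=\cY(P)$, the tautological choices give back $P$ with rescaled charts. Since rescaling is a path of bundles, we get $P(\cY(P))\simeq P$.

\step{Every family $\cY$ is concordant to $\cY(P(\cY))$.} Let $\mathcal U$ be the germ of family along $\Sigma$ which is, locally on $B$, the disjoint union of the neighbourhoods in $\cY$ of the components of $\cE$. One recovers $\cY$ from $\mathcal U$ by gluing the two copies of each chart $\chi_p$ at the edges.

We deform $\mathcal U$ to its normal bundle. Cover it by charts $(z,w)$ in which $\Sigma=\{w=0\}$, including those given by the $\chi_p$. The transition maps have the form $(f(z,w),\,w\,g(z,w))$. For $t\in\R$, replace them by
\[ (z,w)\longmapsto\bigl(f(z,tw),\ w\,g(z,tw)\bigr). \]
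For $t\neq0$, these are the conjugates of the old maps by $w\mapsto tw$. So they satisfy the cocycle condition for all $t$. They define a family of surfaces along $\Sigma\times\R$, equal to $\mathcal U$ for $t=1$ and to $N$ for $t=0$.

For all $t$, glue at each edge the two distinguished charts by exchanging $z$ and $w$. As in the definition of $W$, we do this along bidiscs $\{|z|,|w|<\delta\}$, after shrinking the neighbourhoods of $\Sigma$ to $\{|w|<\delta\}$ in these charts. At each arrow, keep the curve $\{z=0\}$. These operations commute with rotations, so they make sense globally over $B\times\R$. We get an equisingular family, equal to $\cY$ for $t=1$ and to $\cY(P(\cY))$ for $t=0$.
\end{proof}

\begin{remark}\label{equivariant}
Assume that a compact Lie group acts holomorphically on one resolution $(Y,D)$. By averaging, all the previous choices can be made invariant. We get a homomorphism from this group to $G$. The concordance is equivariant. Hence the induced action on $(M,K)$ is conjugate to the action on a small level of any invariant rug function of $Y$.
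\end{remark}

The next three sections prove the following statement.

\begin{theorem}\label{topological}
If the germ is not Du Val, then $G$ acts through $\Diff^c(M,K)$, and $G\to\Diff^c(M,K)$ is a weak homotopy equivalence.
\end{theorem}

\section{Chains and their lattices}\label{sec:chains}

In this section we replace $G$ by a subgroup $H$ which acts linearly along the chains of $\Gamma$ (Lemma \ref{HG}). Then we collect the results of low-dimensional topology which will be needed.

\begin{definition}
A vertex is a {\bf node} if it has positive genus or at least three special points. A {\bf chain} is a connected component of the complement of the nodes in $\Gamma$. If $\Gamma$ has nodes, a chain is a {\bf bridge} if both of its ends are attached to nodes, a {\bf tail} if it ends with an arrow, and a {\bf twig} otherwise.
\end{definition}

Bridges and tails may contain no vertex. A graph without nodes is either a cycle, or a segment with at most one arrow at each end.

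For a vertex which is not a node, we take as a block the bundle $\mathcal O(-b_v)$ over $\bP^1$, with special points among $0$ and $\infty$. We choose the metric and the charts compatibly with the action of the compact torus $T^2$ and with the exchange of $0$ and $\infty$, in the same way for vertices of the same type. The isomorphisms generated by $T^2$ and this exchange are called {\bf linear}. Let $H\subset G$ be the subgroup of elements which are linear on all these blocks.

Consider a chain $c$ which is not a cycle, with weights $-b_1,\dots,-b_r$. A torus $T_c\simeq T^2$ acts on the part of $M$ lying in its blocks and over the adjacent charts. Set $\Lambda_c:=\pi_1(T_c)$. Let $h_1,\dots,h_r\in\Lambda_c$ be the classes of the rotations of the fibres of its blocks. They extend to a sequence satisfying:
\begin{equation}\label{recur}
 h_{i-1}+h_{i+1}=b_ih_i\qquad(1\leq i\leq r).
\end{equation}
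At an end attached to a node $v$, the extreme term is the class of the fibre of $N_v$. At an arrow, it is the oriented meridian of $K$. At a free end, it is the meridian of a solid torus. Consecutive terms form bases of $\Lambda_c$ with the same orientation. The determinant of $(h_0,h_i)$ in such a basis is the determinant of minus the intersection matrix of the first $i-1$ vertices, which is positive. Therefore:
\begin{equation}\label{sign}
\parbox{0.8\textwidth}{\it $h_0$ and $h_{r+1}$ are independent, and they orient $\Lambda_c$ as $(h_0,h_1)$ does.}
\end{equation}
So the $h_i$ subdivide the strictly convex cone spanned by $h_0$ and $h_{r+1}$. By (\ref{minimal}):
\begin{equation}\label{cone}
\parbox{0.8\textwidth}{\it they form its minimal regular subdivision, except that a regular cone is subdivided once if the chain joins a node to itself or is the whole graph.}
\end{equation}

If $\Gamma$ is a cycle of length $r$, then $X$ is a cusp and $M$ is a torus bundle over the circle. We get a sequence $(h_i)_{i\in\Z}$ in the lattice $\Lambda$ of the fibre. The monodromy $A$ sends $h_i$ to $h_{i+r}$, and its trace is at least $3$ (see \cite{Hi73}, \cite{N81}).

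\begin{lemma}\label{HG}
Assume that $\Gamma$ is not a single rational vertex without arrows. Then $H\to\Aut\Gamma$ is surjective and $H\to G$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $G_v$ be the group of automorphisms of the block of $v$ which fix its special points. Suppose that $v$ is not a node. The rotation parameters at one of its special points define a fibration $G_v\to T^2$, which restricts to an isomorphism on the linear torus. Its fibre is contractible. Indeed, up to homotopy it is an extension of the group of diffeomorphisms of a disc fixing the boundary and at most one interior point, by the group of based maps $\bS^2\to\bS^1$. So the inclusion $T^2\subset G_v$ is a weak equivalence.

Comparing the rotation parameters at the two ends of each edge gives a homomorphism
\[ \delta:\prod_vG_v\longrightarrow\prod_{\text{edges}}T^2, \]
whose kernel is that of $G\to\Aut\Gamma$. Let $\delta'$ be the restriction obtained by replacing $G_v$ by $T^2$ whenever $v$ is not a node. Its kernel is that of $H\to\Aut\Gamma$.

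The differential of $\delta'$ is onto. If $\Gamma$ is not a cycle, one sees this by solving edge after edge along each chain, since the rotation parameters at a node are free. If $\Gamma$ is a cycle, $\delta'$ is a homomorphism between tori of the same dimension. Its kernel is that of $A-1$ acting on $T^2$, which is finite.

Hence $\delta$ and $\delta'$ are surjective fibrations with weakly equivalent total spaces, and their kernels are weakly equivalent. Finally, an automorphism of $\Gamma$ lifts to isomorphisms of blocks, linear on the chains. Since $\delta'$ is onto, they may be corrected so as to commute with the gluings.
\end{proof}

A Seifert manifold over a disc with two cone points of order $2$ is called {\bf dihedral}.

\begin{theorem}\label{facts} The following statements hold.
\begin{enumerate}
\item[(a)] Let $N$ be a compact oriented irreducible $3$-manifold. Assume that it is Haken with a possibly empty boundary made of incompressible tori, or closed and Seifert fibred with infinite fundamental group. Then $\pi_0\Diff^+(N)\to\Out(\pi_1N)$ is injective, evaluation at a point identifies $\pi_1\Diff(N)$ with the centre of $\pi_1N$, and $\pi_i\Diff(N)=0$ for $i\geq2$.
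\item[(b)] The isometry group of a spherical space form of dimension three is homotopy equivalent to its diffeomorphism group, by inclusion. The group of diffeomorphisms of a solid torus fixing its boundary is contractible.
\item[(c)] The diffeomorphism group of a closed oriented surface with marked points has contractible components, if the complement of the points has negative Euler characteristic. An orientation-preserving automorphism of a compact oriented $2$-orbifold with $\chi\leq0$ is isotopic to the identity if it induces the trivial outer automorphism of $\pi_1^{orb}$.
\item[(d)] Let $Q\neq T^2\times[0,1]$ be a compact oriented Seifert manifold over an orientable orbifold with $\chi\leq0$, with non-zero Euler number if it is closed. Its fibration is unique up to isotopy, unless $Q$ is dihedral. In that case there is exactly one other fibration. Its base is a M\"obius band and its fibre vanishes in $H_1(Q,\Q)$.
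\item[(e)] Assume that a compact oriented $3$-manifold is cut by tori into pieces as in (d), and that no fibrations of the pieces have isotopic fibres on the two sides of a torus. Then every diffeomorphism is isotopic to one which preserves the union of the tori.
\end{enumerate}
\end{theorem}

In the Haken case, (a) is due to Waldhausen, Hatcher and Ivanov \cite{W68,H76,H83,I76}. In the other case it follows from the work of Scott, Boileau-Otal, McCullough-Soma and Bamler-Kleiner \cite{S85,BO91,MS13,BK24}. Statement (b) consists of forms of the Smale conjecture and of its generalization \cite{H83,HKMR12,BK23,BK19}. For (c), see \cite{EE69,G73} and \cite[Chapter 5]{ZVC80}. Statements (d) and (e) are the uniqueness theorems for Seifert fibrations and for the JSJ decomposition; see \cite{W67}, \cite[Section 3]{S83} and \cite[Chapter 1]{AFW15}.

We will also use the {\bf exterior} $N$ of $K$, obtained by removing a thin $H$-invariant tubular neighbourhood. The group $\Diff^+(M,K)$ is weakly equivalent to its subgroup acting on this neighbourhood by orthogonal bundle maps. Restriction to $N$ is a weak equivalence from this subgroup onto the union of the components of $\Diff^+(N)$ which preserve the meridians up to sign. Indeed, the orthogonal bundle maps have the homotopy type of the corresponding components of $\Diff(\partial N)$. So we may work with $N$ instead of $(M,K)$.

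\section{The diffeomorphisms of a link with nodes}\label{sec:nodes}

In this section we prove Theorem \ref{topological} under the assumption that \emph{$\Gamma$ has a node, and that $\pi_1M$ is infinite if $K=\emptyset$}. We study first one Seifert piece (Lemma \ref{piece}), then the way the pieces fit together (Proposition \ref{generic}).

\medskip

For each bridge $c$, choose an orbit of $T_c$. Do this in such a way that the chosen orbits, and the boundary tori of $N$, correspond under all linear isomorphisms of chains. Let $\cT\subset N$ be the union of the chosen orbits. It cuts $N$ into pieces $Q_v$, indexed by the nodes. The rotation of the fibres of $N_v$ extends to a circle action on $Q_v$ without fixed points. We denote by $h_v$ the class of its regular orbits.

The base orbifold $O_v$ has genus $g_v$, one cone point for each twig at $v$, and one boundary circle for each other special point. Our assumption implies that $\chi(O_v)\leq0$. If $Q_v$ is closed, its Euler number is non-zero by negative definiteness. There is a central extension
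\[ 1\to\Z h_v\to\pi_1Q_v\to\pi_1^{orb}O_v\to1 . \]
The group $\pi_1Q_v$ is not abelian, and its centre is $\Z h_v$. The centre of $\pi_1^{orb}O_v$ is trivial, unless $O_v$ is a torus without cone points.

Let $H_v$ be the group of automorphisms of the block of $v$ which send each special point to one carrying an isomorphic chain. It acts on $Q_v$, by linear extension along the chains.

\begin{lemma}\label{piece}
The identity component of $H_v$ is weakly equivalent to the circle acting on $Q_v$, and $\pi_0H_v\to\Out(\pi_1Q_v)$ is injective.
\end{lemma}

\begin{proof}
The group $H_v$ fibres over its image $\Delta_v$ in $\Diff(\Sigma_v)$. The kernel consists of the maps $\Sigma_v\to\bS^1$ which are constant on each disc. It is weakly equivalent to $\bS^1\times H^1(\Sigma_v,\Z)$. The group $\Delta_v$ is weakly equivalent to a union of components of the diffeomorphism group of $\Sigma_v$ with its special points marked.

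Assume that $O_v$ is not a torus without cone points. By Theorem \ref{facts} (c), the components of $\Delta_v$ are contractible, which gives the first claim. Let $g\in H_v$ be trivial in $\Out(\pi_1Q_v)$. It is then trivial in $\Out(\pi_1^{orb}O_v)$, hence in $\pi_0\Delta_v$ by (c). So we may assume that $g$ is the multiplication by a map $\Sigma_v\to\bS^1$, of class $u$. It acts on $\pi_1Q_v$ by $\gamma\mapsto\gamma h_v^{u(\gamma)}$. If this is the conjugation by $x$, then the image of $x$ in $\pi_1^{orb}O_v$ is central. Thus $x\in\Z h_v$ and $u=0$.

In the remaining case, $Q_v$ is a circle bundle of degree $-b_v\neq0$ over a torus, and the identity component of $\Delta_v$ is weakly equivalent to the group of translations. Lift a loop of translations using a connection of constant curvature. The holonomy shows that the connecting map $\pi_1\Delta_v\to H^1(\Sigma_v,\Z)$ is injective, with image $b_vH^1(\Sigma_v,\Z)$. These are exactly the classes $u$ which give inner automorphisms of the Heisenberg group $\pi_1Q_v$. Both claims follow as before.
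\end{proof}

\begin{lemma}\label{jsj}
Every diffeomorphism of $N$ is isotopic to one which preserves $\cT$.
\end{lemma}

\begin{proof}
We check the hypothesis of Theorem \ref{facts} (e) on the torus of a bridge from $v$ to $w$. The fibres $h_0$ and $h_{r+1}$ are independent by (\ref{sign}). Suppose that $Q_v$ is dihedral, and let $a$ be its other fibre. Filling $Q_v$ along $h_{r+1}$ gives the boundary of the plumbing formed by $v$, its two twigs and the vertices of the bridge. This is a negative definite tree of rational curves, so the result is a rational homology sphere. As $a$ vanishes in $H_1(Q_v,\Q)$, we get $a\neq\pm h_{r+1}$. If $Q_w$ is dihedral too, with other fibre $a'$, then $N=M$ is a rational homology sphere for the same reason. Hence $a\neq\pm a'$.
\end{proof}

For $\zeta\in\Lambda_c$, the {\bf twist} by $\zeta$ is the diffeomorphism supported in a product neighbourhood of the torus of $c$, which translates the parallel tori along a loop of class $\zeta$. Up to isotopy, it is induced by an element of $H$ supported over an annulus around a chart of an adjacent node.

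\begin{proposition}\label{generic}
Theorem \ref{topological} holds under the assumption of this section.
\end{proposition}

\begin{proof}
By Lemma \ref{HG}, we may replace $G$ by $H$. Set $\pi:=\pi_1N$.

\step{Diffeomorphisms which are trivial in $\Out(\pi)$.} Let $f$ be one which preserves $\cT$. It has a lift $\tilde f$ to the universal covering which commutes with $\pi$. The lifts of the pieces form a tree, and they have pairwise distinct stabilizers. Indeed, these stabilizers are not abelian, whereas the intersection of two of them lies in the group of a torus. So $\tilde f$ preserves each lift of each piece. It follows that $f$ preserves each piece and each side of each torus of $\cT$, and that it is trivial in each $\Out(\pi_1Q_v)$.

\step{The map $H\to\Diff(N)$ is injective on $\pi_0$ and bijective on $\pi_i$ for $i\geq1$.} If $\cT=\emptyset$, then $H=H_v$ and $N=Q_v$. The claim follows from Lemma \ref{piece} and Theorem \ref{facts} (a).

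Assume that $\cT\neq\emptyset$. Let $H'\subset H$ and $H'_v\subset H_v$ be the open subgroups which fix the special points of the bridges. Comparing the rotation parameters at the two ends of each bridge gives a fibration $H'\to\prod_vH'_v\to\prod_cT_c$. By Lemma \ref{piece}, $\pi_iH'=0$ for $i\geq2$, and there is an exact sequence
\[ 0\to\pi_1H'\to\bigoplus_v\Z\xrightarrow{\ \partial\ }\bigoplus_c\Lambda_c\to\pi_0H'\to\prod_v\pi_0H'_v . \]
The component of $\partial(k)$ on a bridge from $v$ to $w$ is $k_vh_0-k_wh_{r+1}$. The next map is given by the twists. By (\ref{sign}), $\partial$ is injective. So the components of $H$ are weakly contractible.

Let $g\in H$ be trivial in $\Out(\pi)$. By the first step and Lemma \ref{piece}, we may assume that $g$ is a product of twists by classes $\zeta_c$. Consider its lift which commutes with $\pi$. On a lift of $Q_v$, away from the supports of the twists, it acts as a central element $h_v^{k_v}$ of the stabilizer. By equivariance, $k_v$ depends only on $v$. Comparing the two sides of each torus gives $(\zeta_c)=\pm\partial(k)$. So $g$ is trivial in $\pi_0H$.

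The same argument applies to a central element of $\pi$, seen as a lift of the identity. It gives $\partial(k)=0$, so the centre of $\pi$ is trivial. By Theorem \ref{facts} (a), the components of $\Diff(N)$ are weakly contractible too.

\step{Definition of $\varepsilon$.} Let $f\in\Diff^+(N)$ preserve the meridians of $K$ up to sign. By Lemma \ref{jsj}, we may assume that it permutes the pieces, say $f(Q_v)=Q_{v'}$. It sends centre to centre, so $f_*h_v=\varepsilon_vh_{v'}$ with $\varepsilon_v=\pm1$.

On $\partial Q_v$, oriented as a boundary, the intersection number $h_0\cdot h_1$ is the same for all nodes and all chains, because it is computed in a chart. By (\ref{sign}), the sign of $h_0\cdot h_{r+1}$ is therefore the same everywhere. As $f$ preserves intersection numbers, $\varepsilon_v=\varepsilon_w$ whenever $v$ and $w$ are joined by a bridge. Likewise, $f$ multiplies by $\varepsilon_v$ the oriented meridian of any tail at $v$. So all these signs have a common value $\varepsilon(f)$. By the first step, it depends only on the isotopy class of $f$. It is multiplicative and equal to $1$ on $H$.

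\step{Surjectivity on $\pi_0$.} Let $f$ be as above, with $\varepsilon(f)=1$. For each bridge or tail, $f_*$ sends $(h_0,h_{r+1})$ to the analogous pair of the image. By (\ref{cone}) and (\ref{recur}), it matches all the $h_i$, and the two chains are isomorphic.

By Theorem \ref{facts} (d), $f|_{Q_v}$ is isotopic to a fibre-preserving map $f_v$. This map sends a fibred solid torus around a singular fibre to another one. It matches their classes $h_0$. It matches their meridians $h_{r+1}$ too, the sign being fixed by (\ref{sign}). So the corresponding twigs are isomorphic, and $f_v$ matches their classes $h_1$.

Let $R_v\subset Q_v$ be the circle bundle over the complement of the open discs of $\Sigma_v$. We may assume that $f_v(R_v)=R_{v'}$. Since $\Diff^+(\bS^1)$ retracts onto the rotations, $f_v|_{R_v}$ is isotopic to an equivariant map. On each boundary torus of $R_v$, the class $h_1$ is that of the constant sections of the chart. As these classes are matched, a further isotopy makes the map of the form $(\lambda z,\mu w)$ near the boundary. It extends then to an isomorphism of blocks $g_v$. The map $\pi_1R_v\to\pi_1Q_v$ is onto, so $g_v$ and $f$ are isotopic on $Q_v$ by Theorem \ref{facts} (a).

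After adjusting their rotation parameters, the $g_v$ extend linearly along the chains to an element $g\in H$. The diffeomorphism $g^{-1}f$ preserves each piece and is isotopic to the identity on it. Since $\pi_1\Diff(T^2)$ is generated by loops of translations, $g^{-1}f$ is isotopic to a product of twists along $\cT$. These come from $H$.
\end{proof}

\section{Toric pairs, cusps and quotient singularities}\label{sec:special}

Three kinds of germs were left out in Section \ref{sec:nodes}. We treat them in turn, then we deduce Theorem \ref{main}.

\begin{proposition}
Theorem \ref{topological} holds if $\Gamma$ has no node and $K\neq\emptyset$.
\end{proposition}

\begin{proof}
The graph is a segment, and $H$ is an extension of $\Aut\Gamma$ by $T^2$. The exterior $N$ is a solid torus or $T^2\times[0,1]$. By Theorem \ref{facts} (a) and (b), the identity component of $\Diff(N)$ is weakly equivalent to $T^2$. Moreover, an element $f\in\Diff^+(N)$ is determined up to isotopy by its action on $\Lambda_c$.

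If $f$ preserves the meridians of $K$ up to sign, it preserves $\{\pm h_0,\pm h_{r+1}\}$. Since it preserves the orientation, it multiplies both vectors by the same sign $\varepsilon(f)$, possibly exchanging them when there are two arrows. If $\varepsilon(f)=1$, then $f_*$ is an automorphism of the cone. By (\ref{cone}), it comes from a unique automorphism of $\Gamma$.
\end{proof}

\begin{proposition}\label{cusp}
Theorem \ref{topological} holds if $\Gamma$ is a cycle. In this case $H$ is finite.
\end{proposition}

\begin{proof}
By the proof of Lemma \ref{HG}, $H$ is an extension of $\Aut\Gamma$ by the finite group $(A-1)^{-1}\Lambda/\Lambda$ of translations of the fibres. The group $\pi=\Lambda\rtimes_A\Z$ has a trivial centre. By Theorem \ref{facts} (a), the components of $\Diff^+(M)$ are weakly contractible and are distinguished by their images in $\Out(\pi)$.

The $h_i$ span an open cone $\sigma$ bounded by eigenlines of $A$. They are the lattice points on the boundary of the convex hull of $\sigma\cap\Lambda$, together with the sums of consecutive ones in the exceptional case of (\ref{minimal}); see \cite{Hi73}.

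The subgroup $\Lambda$ of $\pi$ is characteristic. Hence $f\in\Diff^+(M)$ induces an automorphism $U$ of $\Lambda$, well-defined up to powers of $A$. As $f$ preserves the orientation, $UAU^{-1}=A^{\det U}$. In a basis of eigenvectors spanning $\sigma$, the matrix of $U$ is thus diagonal with determinant $1$, or antidiagonal with determinant $-1$. In both cases $U\sigma=\varepsilon(f)\sigma$ for a sign $\varepsilon(f)$.

If $\varepsilon(f)=1$, then $U$ permutes the $h_i$. It induces an automorphism of $\Gamma$, which is trivial exactly when $U$ is a power of $A$. The outer automorphisms with this last property form the group $H^1(\Z,\Lambda)=\Lambda/(A-1)\Lambda$. The translation by $x\in(A-1)^{-1}\Lambda$ has class $\pm(A-1)x$ in it. So $H\to\pi_0\Diff^c(M)$ is a morphism of extensions of $\Aut\Gamma$ which is bijective on the kernels.
\end{proof}

In the remaining case, $K=\emptyset$ and $\pi_1M$ is finite. Then $X=\C^2/F$, for a finite group $F\subset U(2)$ acting freely on $\bS^3$ (see \cite{B68}). Let $\cN$ and $\cN^+$ be the quotients by $F$ of its normalizers in $U(2)$ and in $SO(4)$. The group $\cN$ acts on the resolution, so Remark \ref{equivariant} gives a homomorphism $\cN\to G$.

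\begin{lemma}\label{NG}
The homomorphism $\cN\to G$ is a weak homotopy equivalence. The resulting action of $\cN$ on $M$ is conjugate to its action on $\bS^3/F$.
\end{lemma}

\begin{proof}
Take an orthonormal basis of the $F$-invariant forms of each degree $1,\dots,|F|$, and let $\rho$ be the sum of the squares of the moduli of all these forms. They generate the maximal ideal of $X$, which becomes invertible on the resolution \cite{A66}. So $\rho$ is an $\cN$-invariant rug function. It increases along rays, so its levels are equivariantly diffeomorphic to $\bS^3/F$. The second claim follows from Remark \ref{equivariant}. For the first one, there are three cases.

\step{$F$ consists of $b$ scalar matrices.} The resolution is $\mathcal O(-b)$. The group $G$ is an extension of $\Diff^+(\bS^2)\simeq SO(3)$ by $C^\infty(\bS^2,\bS^1)\simeq\bS^1$. Its subgroup $\cN=U(2)/F$ is the corresponding extension of $SO(3)$ by $\bS^1$.

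\step{$F$ is abelian, but not scalar.} The resolution is toric, and $\Gamma$ is a segment with at least two vertices. The normalizer of $F$ permutes its two eigenlines. So $\cN$ consists of the compact torus, together with the exchange of the coordinates when the cone is symmetric. This is the group $H$.

\step{$F$ is not abelian.} The graph has one node $v$, with $E_v=\bP^1/F$, and three twigs. As in Lemma \ref{piece}, the identity component of $H$ is weakly equivalent to the circle rotating $N_v$. This circle is the image of the scalar matrices. Moreover $\pi_0H=\Aut\Gamma$, since the pure mapping class group of a sphere with three marked points is trivial. An element of $\cN$ which fixes the three special points acts trivially on $E_v$, so it is represented by a scalar. It remains to see that $\cN\to\Aut\Gamma$ is onto.

An automorphism of $\Gamma$ defines an automorphism of the orbifold $\bP^1/F$. It lifts to a rotation of $\bP^1$, hence to some $n\in U(2)$. The group $F$ is generated by the stabilizers $F_\ell$ of the lines $\ell$ lying over the special points. Let $m$ be the number of scalars in $F$, and let $(x,y)$ be unitary coordinates with $\ell=\{y=0\}$. The diagonal group $F_\ell$ is determined by $m$ and by its action on $(y/x,x^m)$. This action defines the cyclic quotient singularity resolved by the twig, so it is determined by the twig. Therefore $nF_\ell n^{-1}=F_{n\ell}$, and $n$ normalizes $F$.
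\end{proof}

\begin{proposition}\label{quotient}
If $F\not\subset SU(2)$, then Theorem \ref{topological} holds. If $F\subset SU(2)$, then the kernel of $\pi_1G\to\pi_1\Diff^+(M)$ is infinite cyclic.
\end{proposition}

\begin{proof}
By Theorem \ref{facts} (b) and Lemma \ref{NG}, the map $G\to\Diff^+(M)$ is equivalent to the inclusion $\cN\subset\cN^+$. The group $SO(4)$ acts on the sphere $\bS^2$ of orthogonal complex structures of $\R^4$ compatible with the orientation. The stabilizer of the standard structure $J$ is $U(2)$, which rotates this sphere around $\pm J$ through the determinant.

If $F\not\subset SU(2)$, its only fixed points are $\pm J$. So each $f\in\cN^+$ sends $J$ to $\varepsilon(f)J$ for a sign $\varepsilon(f)$, and $\cN=\ker\varepsilon$. This defines $\varepsilon$ on $\pi_0\Diff^+(M)$ and proves the first claim.

If $F\subset SU(2)$, it fixes the whole sphere, and its centralizer acts transitively. Hence $\cN^+/\cN=\bS^2$. As $\pi_2(\cN^+)=0$, the kernel of $\pi_1\cN\to\pi_1\cN^+$ is $\pi_2(\bS^2)=\Z$.
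\end{proof}

This completes the proof of Theorem \ref{topological}.

\begin{proof}[Proof of Theorem \ref{main} and of Corollary \ref{cormain}]
A homomorphism which is a weak homotopy equivalence induces a bijection on isomorphism classes of principal bundles over any manifold. So the first part of the theorem follows from Proposition \ref{analytic} and Theorem \ref{topological}. The $G$-bundles over $\bS^2$ are classified by the orbits of $\pi_0G$ on $\pi_1G$. For a Du Val germ, $\pi_0G$ is finite, so the second part follows from Proposition \ref{quotient}.

The first part of the corollary is the case $B=\bS^1$. If the exterior of $K$ is not Seifert fibred, then $\Gamma$ has a bridge or is a cycle. We saw that the components of $\Diff^c(M,K)$ are then weakly contractible, which gives the second part.
\end{proof}

\section{Spaces of algebraic links}\label{sec:plane}

In this section $X=(\C^2,0)$ and $C\neq\emptyset$. We introduce a finite-dimensional model $\cZ$ for the equisingularity class of $C$, and we use it to describe the space of links isotopic to $K$ (Theorem \ref{plane}).

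\begin{definition}
The {\bf cluster} of $C$ is the set of infinitely near points formed by the centres of the blow-ups of its resolution and by the points of $E\cap\tilde C$. We denote by $\cZ$ the set of clusters of all the plane curve germs with graph $\Gamma$.
\end{definition}

Number the points of a cluster so that they can be blown up in this order. Each new point is either a prescribed double point of the previous exceptional divisor, or an arbitrary smooth point of it on a prescribed component. So the numbered clusters form a tower of bundles, whose fibres are complements of finite sets in $\bP^1$. Its quotient by the free action of the renumberings is $\cZ$. This is a connected smooth variety (compare with \cite{KP11}), endowed with an action of $U(2)$ and with a tautological family of blown-up surfaces.

\begin{remark}
Each infinitely near point defines a divisorial valuation. The valuation of the point of $E\cap\tilde C$ lying on a branch $C_i$ belongs to the segment of the valuative tree which joins the multiplicity valuation to $C_i$. By \cite{FJ04,GGP19}, the union of these segments is the part of the generic Eggers-Wall tree of $C$ lying above its point of exponent $1$. The points of $E\cap\tilde C$ determine the cluster. So $\cZ$ is the set of positions in the valuative tree of this Eggers-Wall tree, cut at those valuations.
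\end{remark}

\begin{lemma}\label{contract}
Let $\cF$ be a smooth family of smooth rational curves of self-intersection $-1$ inside a family of surfaces $\cY\to B$. Then $\cF$ is the exceptional locus of the blow-up of a family of surfaces along a section.
\end{lemma}

\begin{proof}
The contraction is unique, so the question is local on $B$. We may assume that $\cF=\bP^1\times B$, with conormal bundle $\mathcal O(1)$. Let $\cI$ be the ideal of $\cF$ in the sheaf of smooth functions which are holomorphic on the fibres. Cauchy's formula with parameters gives $H^1(\cF,\cI^k/\cI^{k+1})=0$ for $k\geq1$. So the two basic sections of $\cI/\cI^2$ extend to all orders. By Borel's lemma, they are the Taylor series along $\cF$ of smooth functions $x,y$.

The map $(x,y)$ lifts to a diffeomorphism from a neighbourhood of $\cF$ onto a neighbourhood of the exceptional locus of the blow-up of $\C^2\times B$ along $\{0\}\times B$. This lift is fibrewise holomorphic to infinite order along $\cF$. Transport the complex structures to a punctured neighbourhood of $\{0\}\times B$. They differ from the standard one by a tensor which is flat along $\{0\}\times B$. So they extend smoothly, and they are integrable by continuity. By \cite{NW63} we get a family of surfaces. The map from $\cY$ to it is fibrewise holomorphic and lifts to an isomorphism with its blow-up.
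\end{proof}

We write $Z_{hU}:=EU\times_UZ$ for the homotopy quotient of a space $Z$ by a group $U$.

\begin{proposition}\label{borel}
The concordance classes of equisingular families over $B$ with graph $\Gamma$ correspond bijectively to the homotopy classes of maps $B\to\cZ_{hU(2)}$.
\end{proposition}

\begin{proof}
These homotopy classes are the concordance classes of pairs $(V,s)$, where $V$ is a complex vector bundle of rank two over $B$ and $s$ is a smooth section of the associated bundle with fibre $\cZ$.

Given an equisingular family, apply Lemma \ref{contract} repeatedly to all its $(-1)$-curves. We get a family of smooth germs. It is isomorphic to the germ of its tangent bundle $V$ along the zero section, by the convexity argument used for $\chi_p$ in Proposition \ref{analytic}. The clusters of the fibres define $s$, and the class of $(V,s)$ is well-defined.

Conversely, $(V,s)$ gives a family of blown-up surfaces with marked points $p$ on the exceptional divisors. It remains to choose a transversal curve through each $p$. Take the zero set of a holomorphic germ at $p$ with values in $T_pE$, which vanishes at $p$ and whose differential is the identity on $T_pE$. Every transversal curve arises in this way, and these germs form a convex set. So the choice can be made smoothly over $B$, uniquely up to concordance. The two constructions are inverse to each other.
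\end{proof}

Let $\cL$ be the space of smooth oriented unparametrized links of $\bS^3$ isotopic to $K$, with the $C^\infty$ topology. By averaging, we may choose the transversal curves $U(2)$-equivariantly over $\cZ$. Their images are curve germs in $\C^2$. The function $|x|^2+|y|^2$ is a rug function of this family. Intersect the curves with spheres whose radius is a small invariant function on $\cZ$, and rescale. We get a $U(2)$-equivariant map $\cZ\to\cL$.

\begin{theorem}\label{plane}
The induced map
\[ SO(4)\times_{U(2)}\cZ\longrightarrow\cL \]
is a weak homotopy equivalence. Moreover, there is an exact sequence
\[ \pi_1U(2)\to\pi_1\cZ\to\pi_0\Diff^c(\bS^3,K)\to1 . \]
\end{theorem}

\begin{proof}
By isotopy extension, $\cL=\Diff^+(\bS^3)/\Diff^c(\bS^3,K)$. By Theorem \ref{facts} (b), $\cL_{hSO(4)}$ is thus a classifying space for $\Diff^c(\bS^3,K)$. Consider the map
\[ \psi:\cZ_{hU(2)}\to\cL_{hSO(4)} . \]
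On homotopy classes of maps from a manifold, it sends a family to its link bundle. By Proposition \ref{borel} and Theorem \ref{main}, this is a bijection.

Both spaces are connected, with countable fundamental groups. Apply the bijection to a manifold homotopy equivalent to a countable wedge of circles. We see that $\psi$ is onto on $\pi_1$. Apply it next to spheres. We see that $\psi$ is injective on each $\pi_i$, and surjective up to the action of $\pi_1$, hence surjective. So $\psi$ is a weak equivalence. The first claim follows by taking homotopy fibres over $BSO(4)$. The second one is the end of the homotopy sequence of $\cZ\to\cZ_{hU(2)}\to BU(2)$.
\end{proof}

\begin{example} $\,$
\begin{enumerate}
\item Let $C$ be a branch with $g$ characteristic exponents in generic coordinates. The fibres of the tower are one copy of $\bP^1$, $g$ copies of $\C^*$ and some copies of $\C$. For $g=0$ we find the space $SO(4)/T^2$ of oriented great circles. For $g=1$ we find the space $SO(4)/\bS^1$ of standard torus knots, in agreement with \cite{H99}.
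\item Let $C$ be a union of $d$ lines, so that $K$ consists of $d$ Hopf fibres. Then $\cZ$ is the space $\mathrm{Conf}_d(\bS^2)$ of subsets of $\bP^1$ with $d$ elements. The action of $U(2)$ on it extends to $SO(4)$. Hence $\cL$ is weakly equivalent to $\bS^2\times\mathrm{Conf}_d(\bS^2)$.
\end{enumerate}
\end{example}

\section{Realization of finite groups}\label{sec:nielsen}

We return to arbitrary germs. We combine Theorem \ref{topological} with Kerckhoff's theorem \cite{K83}, which realizes any finite group of orientation-preserving mapping classes of a hyperbolic punctured surface by automorphisms of a complex structure.

\begin{theorem}\label{nielsen}
Assume that the exterior of $K$ is not Seifert fibred. Let $\Phi$ be a finite subgroup of $\pi_0\Diff^c(M,K)$. Then $\Phi$ acts by holomorphic automorphisms on some germ with link $(M,K)$, inducing the given mapping classes.
\end{theorem}

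\begin{proof}
We have $\Phi\subset\pi_0H$, and it is enough to lift $\Phi$ to a subgroup of $H$. Indeed, by averaging we get then an invariant complex structure on $W$, and the contraction of the zero sections is the desired germ. If $\Gamma$ is a cycle, the lift exists by Proposition \ref{cusp}. So we may assume that $\Gamma$ has a bridge.

Define $\hat H$ like $H$, but without asking that the gluings be respected. It acts by affine maps on the torus $\mathbf T$ of all possible gluings $(z,w)\leftrightarrow(\lambda w,\mu z)$ at the edges. The stabilizer of the standard gluing is $H$. By the proof of Lemma \ref{HG}, the identity component of $\hat H$ acts transitively. Let $\tilde H$ be the group of pairs formed by an element of $\hat H$ and a lift of its action to the universal covering of $\mathbf T$. This covering is an affine space, equal to $\tilde H/H$. So $H\to\tilde H$ is a weak equivalence. A finite subgroup of $\tilde H$ fixes a barycentre, hence it is conjugated into $H$ by an element of the identity component. It is thus enough to lift $\Phi$ to $\tilde H$.

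Let $\Sigma$ be the union of the surfaces of the nodes and let $\Delta$ be the image of $\tilde H$ in $\Diff(\Sigma)$. The kernel $\mathcal A$ of the fibration $\tilde H\to\Delta$ is abelian. The components of $\Delta$ are weakly contractible by Theorem \ref{facts} (c), and so are those of $\tilde H$ by the proof of Proposition \ref{generic}. It follows that the identity component $\mathcal A_0$ of $\mathcal A$ is its intersection with the identity component of $\tilde H$, and that it is simply connected. The exponential map identifies it with a real vector space.

By Kerckhoff's theorem, the homomorphism $\Phi\to\pi_0\Delta$ is induced by a holomorphic action on $\Sigma$, for some complex structure. Linearize this action at the special points, and move the resulting discs onto the charts by an isotopy. We get a lift $s:\Phi\to\Delta$. Consider the pairs $(\phi,g)\in\Phi\times\tilde H$ such that $g$ lies over $s(\phi)$ and belongs to the component $\phi$. They form an extension of $\Phi$ by $\mathcal A_0$. It splits, because $H^2(\Phi,\mathcal A_0)=0$ for a finite group acting on a real vector space.
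\end{proof}

\begin{thebibliography}{HKMR 12}

\bibitem[A 66]{A66} M. Artin, \emph{On isolated rational singularities of surfaces.} Amer. J. Math. {\bf 88} (1966).

\bibitem[AFW 15]{AFW15} M. Aschenbrenner, S. Friedl, H. Wilton, \emph{3-manifold groups.} European Math. Soc., 2015.

\bibitem[BK 19]{BK19} R. Bamler, B. Kleiner, \emph{Ricci flow and contractibility of spaces of metrics.} arXiv:1909.08710.

\bibitem[BK 23]{BK23} R. Bamler, B. Kleiner, \emph{Ricci flow and diffeomorphism groups of 3-manifolds.} J. Amer. Math. Soc. {\bf 36} (2023).

\bibitem[BK 24]{BK24} R. Bamler, B. Kleiner, \emph{Diffeomorphism groups of prime 3-manifolds.} J. Reine Angew. Math. {\bf 806} (2024).

\bibitem[BO 91]{BO91} M. Boileau, J.-P. Otal, \emph{Scindements de Heegaard et groupe des hom\'eotopies des petites vari\'et\'es de Seifert.} Invent. Math. {\bf 106} (1991).

\bibitem[B 68]{B68} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen.} Invent. Math. {\bf 4} (1968).

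\bibitem[Bu 10]{Bu10} R. Budney, \emph{Topology of knot spaces in dimension 3.} Proc. London Math. Soc. {\bf 101} (2010).

\bibitem[EE 69]{EE69} C. Earle, J. Eells, \emph{A fibre bundle description of Teichm\"uller theory.} J. Differential Geom. {\bf 3} (1969).

\bibitem[EN 85]{EN85} D. Eisenbud, W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities.} Princeton Univ. Press, 1985.

\bibitem[FJ 04]{FJ04} C. Favre, M. Jonsson, \emph{The valuative tree.} Lecture Notes in Math. {\bf 1853}, Springer, 2004.

\bibitem[GGP 19]{GGP19} E. R. Garc\'{\i}a Barroso, P. D. Gonz\'alez P\'erez, P. Popescu-Pampu, \emph{The valuative tree is the projective limit of Eggers-Wall trees.} RACSAM {\bf 113} (2019), 4051--4105.

\bibitem[G 73]{G73} A. Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte.} Ann. Sci. \'Ecole Norm. Sup. {\bf 6} (1973).

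\bibitem[H 76]{H76} A. Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds.} Topology {\bf 15} (1976).

\bibitem[H 83]{H83} A. Hatcher, \emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$.} Ann. of Math. {\bf 117} (1983).

\bibitem[H 99]{H99} A. Hatcher, \emph{Spaces of knots.} arXiv:math/9909095.

\bibitem[HK 21]{HK21} A. Havens, R. Koytcheff, \emph{Spaces of knots in the solid torus, knots in the thickened torus, and links in the 3-sphere.} Geom. Dedicata {\bf 214} (2021).

\bibitem[He 11]{He11} C. Hertling, \emph{$\mu$-constant monodromy groups and marked singularities.} Ann. Inst. Fourier {\bf 61} (2011).

\bibitem[Hi 73]{Hi73} F. Hirzebruch, \emph{Hilbert modular surfaces.} Enseign. Math. {\bf 19} (1973).

\bibitem[HKMR 12]{HKMR12} S. Hong, J. Kalliongis, D. McCullough, J. H. Rubinstein, \emph{Diffeomorphisms of elliptic 3-manifolds.} Lecture Notes in Math. {\bf 2055}, Springer, 2012.

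\bibitem[I 76]{I76} N. V. Ivanov, \emph{Groups of diffeomorphisms of Waldhausen manifolds.} Zap. Nauchn. Sem. LOMI {\bf 66} (1976).

\bibitem[K 83]{K83} S. Kerckhoff, \emph{The Nielsen realization problem.} Ann. of Math. {\bf 117} (1983).

\bibitem[KP 11]{KP11} S. Kleiman, R. Piene, \emph{Enriques diagrams, arbitrarily near points, and Hilbert schemes.} Rend. Lincei Mat. Appl. {\bf 22} (2011).

\bibitem[L 73]{L73} H. Laufer, \emph{Taut two-dimensional singularities.} Math. Ann. {\bf 205} (1973).

\bibitem[MM 11]{MM11} D. Mar\'{\i}n, J.-F. Mattei, \emph{Mapping class group of a plane curve germ.} Topology Appl. {\bf 158} (2011); arXiv:1004.2837.

\bibitem[MS 13]{MS13} D. McCullough, T. Soma, \emph{The Smale conjecture for Seifert fibered spaces with hyperbolic base orbifold.} J. Differential Geom. {\bf 93} (2013).

\bibitem[MW 09]{MW09} C. M\"uller, C. Wockel, \emph{Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group.} Adv. Geom. {\bf 9} (2009).

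\bibitem[N 81]{N81} W. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves.} Trans. Amer. Math. Soc. {\bf 268} (1981).

\bibitem[NW 63]{NW63} A. Nijenhuis, W. Woolf, \emph{Some integration problems in almost-complex and complex manifolds.} Ann. of Math. {\bf 77} (1963).

\bibitem[PP 07]{PP07} P. Popescu-Pampu, \emph{The geometry of continued fractions and the topology of surface singularities.} Adv. Stud. Pure Math. {\bf 46} (2007); arXiv:math/0506432.

\bibitem[S 83]{S83} P. Scott, \emph{The geometries of 3-manifolds.} Bull. London Math. Soc. {\bf 15} (1983).

\bibitem[S 85]{S85} P. Scott, \emph{Homotopy implies isotopy for some Seifert fibre spaces.} Topology {\bf 24} (1985).

\bibitem[W 67]{W67} F. Waldhausen, \emph{Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II.} Invent. Math. {\bf 3}, {\bf 4} (1967).

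\bibitem[W 68]{W68} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large.} Ann. of Math. {\bf 87} (1968).

\bibitem[ZVC 80]{ZVC80} H. Zieschang, E. Vogt, H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups.} Lecture Notes in Math. {\bf 835}, Springer, 1980.

\end{thebibliography}

\end{document}
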